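\documentclass[11pt]{article}
\usepackage{indentfirst}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}

\begin{document}
\title{A martingale proof of the law of large numbers for the site frequency spectrum of coalescing Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a sample whose ancestral lineages are coalescing Brownian motions on the line or on the circle. We give a short proof of Shuai's weak law of large numbers for its site frequency spectrum. The branch lengths are covariations of the gaps between neighboring particles, and a single martingale treats the line and the circle together. The proof also gives a rate of convergence.
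\end{abstract}

\section{Introduction}

The site frequency spectrum of a sample of $n$ individuals records, for each $m<n$, how many mutations are carried by exactly $m$ of them. When mutations fall on the genealogical tree at a constant rate, this count is conditionally Poisson, with mean proportional to the total length of the branches that support $m$ leaves. These lengths are well understood in many models without spatial structure. For example, Fu and Li \cite{FL} studied Kingman's coalescent, Diehl and Kersting \cite{DK} proved laws of large numbers for the Bolthausen--Sznitman coalescent, and Durrett \cite{Dur} treated exponentially growing populations.

For a population expanding in the plane, Shuai \cite{Shu} took the lineages to be coalescing Brownian motions, motivated by a scaling limit of Norris and Turner \cite{NT}, and proved a weak law of large numbers for the branch lengths. Ganguly, Schweinsberg and Shuai \cite{GSS} later obtained analogous laws for geodesics in the directed landscape. In this paper, we give a short proof of the theorem in \cite{Shu}, using only It\^o's formula and elementary inequalities.

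\subsection{Coalescing Brownian motion}

Coalescing Brownian motion goes back to Arratia \cite{Arr}, and the version on the circle was studied by Donnelly et al.\ \cite{DEFKZ}. The state space is $\R$ in the \emph{linear case} and $\R/\Z$ in the \emph{circular case}. The map $x\mapsto \exp(2\pi\sqrt{-1}\,x)$ identifies the latter with the unit circle used in \cite{Shu}.

Particles labelled $1,\dots,n$ start from $1/n,\dots,n/n$. Let $\Pi(t)$ be the partition of the labels in which two particles share a block if they have met by time $t$. Given independent standard Brownian motions $W^1,\dots,W^n$, all particles in a block $B$ move with the increments of $W^{\min B}$. In the circular case, labels are read modulo $n$. Since particles cannot pass one another, each block consists of consecutive labels.

\subsection{The branch lengths and the main result}

For $m<n$, let $L_{n,i,m}$ be the amount of time for which $\{i,\dots,i+m-1\}$ is a block of $\Pi$. In the linear case, this is zero when $i+m-1>n$. The branches supporting $m$ leaves have total length
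$$
L_{n,m}:=\sum_{i=1}^n L_{n,i,m}.
$$
On the line, the two outermost branches have lengths of infinite mean, so we set them aside and define
$$
L^*_{n,m}:=\begin{cases}
\sum_{i=2}^{n-m}L_{n,i,m},&\text{in the linear case},\\
L_{n,m},&\text{in the circular case}.
\end{cases}
$$

\begin{proposition}\label{prop:rate}
In both cases, for all integers $m\ge1$ and $n>2m$,
$$
\E\left|nL^*_{n,m}-1\right|\le 18\,m^{5/3}n^{-1/8}.
$$
\end{proposition}

The main theorem of \cite{Shu} will follow in a few lines.

\begin{theorem}[Shuai]\label{thm:main}
For every fixed $m\ge 1$, on the line as well as on the circle, $nL_{n,m}\to1$ in probability as $n\to\infty$.
\end{theorem}

The proof in \cite{Shu}, which is the only earlier one we know of, bounds the tail of one branch length by the asymptotics for exit times from cones \cite{GR}. It then couples each branch to a local sub-system in order to gain independence, and uses further couplings to pass from the line to the circle. Our proof needs no cone estimate, no coupling and no independence between branches. It rests on the observation that a block lives exactly while the gaps on its two sides share a Brownian motion. Hence the total branch length is, up to a small correction on the circle, the compensator of a sum of products of gaps. We show that this sum decays and that the associated martingale is concentrated.

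Products of gaps are a known tool. Coupier, Saha, Sarkar and Tran \cite{CSST} use them to compute the mean first collision time of three particles, a result they also trace to Sturm and Swart \cite{SS}. They are closely related to the products of fortunes in the gambler's ruin problem with several players \cite{Ross,Sti}. Shuai \cite{Shu} uses a product of two gaps, stopped at a first collision, and a cubic polynomial to find the mean length of one branch. The cubic in our Section \ref{sec:single} is the Vandermonde determinant of three particles, familiar from the theory of non-colliding Brownian motions \cite{Gra}. What we add is to let the products run through all collisions and sum them, which gives the mean and the concentration at once.

\section{Results for the gaps}\label{sec:gaps}

Fix $n>2m$. From now on we multiply space by $n$ and time by $n^2$, so that particle $i$ starts at $i$ and the circle has length $n$. The symbols $L_{n,i,m}$, $L_{n,m}$ and $L^*_{n,m}$ keep their original meaning, and the corresponding lengths in the rescaled system are $n^2$ times larger.

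Let $X_i(t)\in\R$ be the position of particle $i$. In the circular case, we take the continuous lift with $X_i(0)=i$ and put $X_{i+n}:=X_i+n$. Write $i\sim j$ when $i$ and $j$ currently share a block. By construction, the $X_i$ are continuous martingales satisfying the usual relation for coalescing flows (compare Harris \cite{Har}),
\begin{equation}\label{eq:X}
\frac{d}{dt}\langle X_i,X_j\rangle_t=\one_{\{i\sim j\}}=\sum_{B\in\Pi(t)}\one_B(i)\one_B(j).
\end{equation}
In particular, each $X_i$ is a Brownian motion. All integrands below are bounded by polynomials in the $|X_i|$, so all stochastic integrals are square integrable martingales.

The \emph{gaps} are $G_i:=X_{i+1}-X_i$, where $1\le i\le n-1$ on the line and $i\in\Z/n\Z$ on the circle. A gap starts at $1$ and stays at $0$ once it gets there, so it is nonnegative. On the circle, the gaps add up to $n$. We will pair $G_i$ with $G_{i+m}$ for $i\in I$, where
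$$
I:=\begin{cases}
\{1,\dots,n-m-1\},&\text{in the linear case},\\
\Z/n\Z,&\text{in the circular case}.
\end{cases}
$$

\begin{lemma}\label{lem:gaps}
\begin{enumerate}
\item For $i\in I$, let $B_i:=\{i+1,\dots,i+m\}$. Then
$$
-\frac{d}{dt}\langle G_i,G_{i+m}\rangle_t=\one_{\{B_i\in\Pi(t)\}}+\one_{\{B_i^c\in\Pi(t)\}},
$$
and the last term vanishes in the linear case.
\item If $Y=\sum_j\int H_j\,dG_j$, then $\frac{d}{dt}\langle Y\rangle_t\le4\sum_jH_j(t)^2$.
\item For every gap, $\E[G_j(t)^2]\le1+2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a block $B$, put $\epsilon_B(j):=\one_B(j+1)-\one_B(j)$. This is $1$ if gap $j$ borders $B$ on the left, $-1$ if it borders $B$ on the right, and $0$ otherwise. By \eqref{eq:X},
\begin{equation}\label{eq:G}
\frac{d}{dt}\langle G_i,G_j\rangle_t=\sum_{B\in\Pi(t)}\epsilon_B(i)\epsilon_B(j).
\end{equation}
A block bordered by both gap $i$ and gap $i+m$ contributes $-1$ to the covariation of these gaps. Such a block is $B_i$ or, on the circle only, $B_i^c$. This proves the first claim.

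Each block is bordered by at most two gaps, and each gap borders at most two blocks. Therefore
$$
\frac{d}{dt}\langle Y\rangle_t=\sum_{B\in\Pi(t)}\Big(\sum_j\epsilon_B(j)H_j\Big)^2\le2\sum_{B\in\Pi(t)}\sum_j\epsilon_B(j)^2H_j^2\le4\sum_jH_j^2,
$$
which is the second claim. Also, \eqref{eq:G} gives $\langle G_j\rangle_t\le2t$, which implies the third.
\end{proof}

\section{A single pair of gaps}\label{sec:single}

Each gap has mean $1$ at all times. The next lemma shows that the mean of a product of two gaps nevertheless tends to zero, uniformly in $n$.

\begin{lemma}\label{lem:decay}
For $i\in I$ and $t>0$, we have $\E[G_i(t)G_{i+m}(t)]\le m^{5/3}t^{-1/3}$.
\end{lemma}

\begin{proof}
Let $U:=X_{i+1}-X_i=G_i$ and $V:=X_{i+m+1}-X_{i+1}\ge G_{i+m}$, so that $U_0=1$ and $V_0=m$. Let $T$ be the first time at which $UV=0$. The product remains zero after $T$. Before $T$, particle $i+1$ shares a block with neither $i$ nor $i+m+1$. On the circle, this holds because $U,V>0$ and $U+V\le n$ force $0<U,V<n$. Thus, by \eqref{eq:X}, before $T$ we have
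$$
d\langle U\rangle=d\langle V\rangle=2\,dt,\qquad d\langle U,V\rangle=\rho\,dt,\qquad\text{where }\rho:=-1-\one_{\{i\sim i+m+1\}}\le-1.
$$
Applying It\^o's formula to $UV$ and to $UV(U+V)$ up to time $t\wedge T$ gives
\begin{align*}
\E[U_tV_t]&=m+\E\int_0^{t\wedge T}\rho_s\,ds\le m-t\,\P(T>t),\\
\E[U_tV_t(U_t+V_t)]&=m(m+1)+\E\int_0^{t\wedge T}2(U_s+V_s)(1+\rho_s)\,ds\le2m^2.
\end{align*}
The first line shows that $\P(T>t)\le m/t$. Since $2\sqrt{UV}\le U+V$, the second shows that $\E[(U_tV_t)^{3/2}]\le m^2$. By H\"older's inequality,
$$
\E[G_i(t)G_{i+m}(t)]\le\E\left[U_tV_t\one_{\{T>t\}}\right]\le(m^2)^{2/3}(m/t)^{1/3}=m^{5/3}t^{-1/3}.\qedhere
$$
\end{proof}

\section{Law of Large Numbers}

\subsection{The martingale}

Let $N:=|I|$ and $\Lambda:=n^2L^*_{n,m}$. Thus $\Lambda$ is the sum over $i\in I$ of the rescaled time for which $B_i$ is a block. Define
$$
F_t:=\sum_{i\in I}G_i(t)G_{i+m}(t),\qquad A_t:=-\sum_{i\in I}\langle G_i,G_{i+m}\rangle_t.
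$$
By the first claim of Lemma \ref{lem:gaps}, $A$ is nondecreasing and
\begin{equation}\label{eq:sandwich}
A_t-t\le\Lambda\le A_\infty\qquad\text{for all }t\ge0.
\end{equation}
Indeed, each $B_i^c$ contains $n-m>n/2$ labels, so at most one of them is a block at any time, and together they contribute at most $t$ to $A_t$.

Integration by parts shows that
\begin{equation}\label{eq:M}
M_t:=F_t+A_t=N+\sum_{i\in I}\int_0^tG_{i+m}\,dG_i+\sum_{i\in I}\int_0^tG_i\,dG_{i+m}
\end{equation}
is a martingale. By the second and third claims of Lemma \ref{lem:gaps}, each of the two sums in \eqref{eq:M} has second moment at most
$$
4\int_0^t\sum_j\E[G_j(s)^2]\,ds\le4n(t+t^2).
$$
Consequently,
\begin{equation}\label{eq:conc}
\E|M_t-N|\le4\sqrt{n(t+t^2)}\le6t\sqrt n\qquad\text{for }t\ge1.
\end{equation}

\subsection{Proof of the main results}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
Since $F\ge0$, we have $\E[A_t]\le\E[M_t]=N$ for all $t$. By \eqref{eq:sandwich} and monotone convergence, $\E[\Lambda]\le N$. Hence
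$$
\E|\Lambda-N|=2\,\E[(N-\Lambda)^+]+\E[\Lambda-N]\le2\,\E[(N-\Lambda)^+].
$$
On the other hand, \eqref{eq:sandwich} gives
$$
N-\Lambda\le N-A_t+t=(N-M_t)+F_t+t.
$$
Using \eqref{eq:conc} and Lemma \ref{lem:decay} with $t=n^{3/8}$, we get
$$
\E|\Lambda-N|\le2\left(6t\sqrt n+nm^{5/3}t^{-1/3}+t\right)\le16\,m^{5/3}n^{7/8}.
$$
As $0\le n-N\le m+1\le 2m$, it follows that $\E|\Lambda-n|\le18\,m^{5/3}n^{7/8}$. Dividing by $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:rate}, $nL^*_{n,m}\to1$ in probability, which settles the circular case. In the linear case, it remains to consider $L_{n,1,m}$ and $L_{n,n-m+1,m}$. After multiplication by $n^2$, these are bounded by the times at which $G_m$ and $G_{n-m}$, respectively, reach zero. Each of these times is distributed as the hitting time of $0$ by a Brownian motion with variance rate $2$ started from $1$. That time is almost surely finite, and its law does not depend on $n$. Therefore $n(L_{n,1,m}+L_{n,n-m+1,m})\to0$ in probability.
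\end{proof}

\begin{remark}
The bound on the two outermost branches does not involve $m$, so the same proof gives $nL_{n,m}\to1$ in probability whenever $m=o(n^{3/40})$.
\end{remark}

\begin{remark}
The exact means also follow. For $i\in I$, Lemma \ref{lem:decay} gives
$$
-\E\langle G_i,G_{i+m}\rangle_t=1-\E[G_i(t)G_{i+m}(t)]\longrightarrow1\qquad\text{as }t\to\infty.
$$
On the line, the first claim of Lemma \ref{lem:gaps} turns this into $\E[L_{n,i,m}]=1/n^2$ for $2\le i\le n-m$, which is Proposition 1.1 of \cite{Shu}. On the circle, it yields $\E[L_{n,m}+L_{n,n-m}]=1/n$ for all $m<n/2$, so the expected folded spectrum is exactly flat in this range.
\end{remark}

\end{document}
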